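\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bier}{\mathit{Bier}}

\begin{document}
\title{Polytopal Bier spheres and spectral threshold complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Jevti\'c, Timotijevi\'c and \v Zivaljevi\'c proved that threshold complexes have polytopal Bier spheres. We replace the vector of weights by a non-negative matrix, and the weight of a set by the spectral radius of the corresponding principal submatrix. The resulting `spectral complexes' include all flag complexes and all graphs, and we show that their Bier spheres are polytopal. We also prove a converse: a complex is spectral if and only if its Bier sphere is polytopal and remains so when the vertices of the complex are replicated. Finally, we determine the complexity of the Steinitz problem for Bier spheres. It is complete for the existential theory of the reals, already for complexes whose minimal non-faces have at most three elements.
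\end{abstract}

\section{Introduction}

Every simplicial complex $K\subsetneq 2^{[n]}$ determines a triangulation $\Bier(K)$ of $S^{n-2}$, the deleted join of $K$ and its Alexander dual $K^\circ$. A counting argument shows that almost none of these spheres is the boundary of a convex polytope \cite{bpsz,M}. The question of which ones are is a special case of the simplicial Steinitz problem.

\medskip
The principal positive result is due to Jevti\'c, Timotijevi\'c and \v Zivaljevi\'c \cite{jtz}. They proved that $\Bier(K)$ is polytopal for every threshold complex $K=\{A\mid \sum_{i\in A}l_i<\nu\}$. For the complex of short sets of a generic weighted cycle, they identified the polytope as the Kantorovich-Rubinstein polytope of the cycle.

\medskip
It was later shown that the canonical fan of $\Bier(K)$ is polytopal only for threshold complexes \cite{tzj}, so a larger class requires a different geometric model. Polytopality is also known for the short list of Bier spheres that are themselves flag \cite{lz}, and for those with at most $12$ vertices \cite{hy}. An explicit non-polytopal Bier sphere has recently been given in \cite{fl}.

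\medskip
Let $N$ be a non-negative $n\times n$ matrix. Write $N_A$ for its principal submatrix on $A\subseteq[n]$ and $\rho$ for the spectral radius, with $\rho(N_\emptyset)=0$. We call
\begin{equation}
K(N)=\{A\subseteq[n]\mid \rho(N_A)<1\}
\end{equation}
a \emph{spectral threshold complex}, or briefly a \emph{spectral complex}. Threshold complexes are obtained from the rank one matrices $N_{ij}=l_j/\nu$. The \emph{inflation} $K[r]$ of a complex $K$ (see \cite{bww}) is the complex on $[n]\times[r]$ whose faces are the sets that project injectively onto faces of $K$. In particular $K[1]=K$.

\begin{theo}\label{thm:main}
Let $n\ge2$ and let $K\subsetneq 2^{[n]}$ be a simplicial complex containing all singletons. The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $K$ is spectral.
\item[{\rm(2)}] $\Bier(K[r])$ is polytopal for every $r\ge1$.
\item[{\rm(3)}] $\Bier(K[r])$ is polytopal for some $r\ge n^2$.
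\end{enumerate}
The implication {\rm(1)}$\Rightarrow${\rm(2)} holds without the assumption on singletons.
\end{theo}

The implication (1)$\Rightarrow$(2) is proved in Section~\ref{sec:spectral}, and its rank one case is the theorem of \cite{jtz}. The converse is proved in Section~\ref{sec:inflation}. It shows that no larger class closed under inflation has polytopal Bier spheres.

\medskip
One would like to characterize the polytopality of $\Bier(K)$ itself. The natural guess, that it is equivalent to $K$ or $K^\circ$ being spectral, is false (Proposition~\ref{prop:example}). Our second theorem shows that no efficient criterion should be expected. Recall that $\exists\R\supseteq{\rm NP}$ is the class of problems reducible in polynomial time to the solvability of polynomial equations and inequalities over $\R$.

\begin{theo}\label{thm:complexity}
If all minimal non-faces of $K\subsetneq 2^{[n]}$ have at most two elements, then $\Bier(K)$ is polytopal. If they are allowed to have at most three elements, then deciding whether $\Bier(K)$ is polytopal is $\exists\R$-complete. This holds even when $\dim K$ is bounded by a suitable absolute constant, and the input is the list of facets of $\Bier(K)$.
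\end{theo}

The proof is in Section~\ref{sec:complexity}. For arbitrary spheres, hardness goes back to the universality theorems of Mn\"ev \cite{mnev} and Adiprasito and Padrol \cite{ap}.

\medskip
Two of our ingredients have appeared in other settings. The cone over the polytope (\ref{eq:P}) is defined by the same inequalities as Kac's fundamental set of imaginary roots, with $I-N$ in place of a Cartan matrix \cite[Chapter~5]{kac}, and our use of Perron-Frobenius theory follows Vinberg \cite{vinberg}. Complexes of stable principal submatrices, including their relation to flag complexes, occur in the theory of threshold-linear networks \cite{cdi}. We refer to \cite{ewald} for polytopes and to \cite{bp} for non-negative matrices.

\section{Spectral complexes}\label{sec:spectral}

The Alexander dual of $K$ is $K^\circ=\{B\mid B^c\notin K\}$. The faces of $\Bier(K)$ are the pairs $(A,B)$ of disjoint sets with $A\in K$ and $B\in K^\circ$. We write $\bar v$ for the element $v$ in the second factor.

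\medskip
Inequalities between vectors are understood coordinatewise. We use the following standard facts about a non-negative matrix $N$.
\begin{enumerate}
\item[(P1)] $\rho(N)<1$ if and only if $Nz<z$ for some $z>0$. In this case $(I-N)^{-1}=\sum_{k\ge0}N^k$.
\item[(P2)] Let $z>0$. If $Nz\ge z$, then $\rho(N)\ge1$. If $Nz\le z$, then $\rho(N)\le1$, and the inequality is strict if $N$ is positive and $Nz\ne z$.
\item[(P3)] A positive matrix has a positive eigenvector with eigenvalue $\rho(N)$.
\end{enumerate}
Let $J$ be the all-ones matrix. Passing from $N$ to $N+\epsilon J$ strictly increases $\rho(N_A)$ for all $A\neq\emptyset$. Hence every spectral complex is $K(N)$ for a positive matrix $N$ which is \emph{generic}, meaning that $\rho(N_A)\ne1$ for all $A$.

\begin{lema}\label{lem:schur}
Let $N$ be positive and $A\in K(N)$. Put
\[
N'=N_{A^c}+N_{A^c,A}(I-N_A)^{-1}N_{A,A^c}.
\]
Let $\emptyset\ne D\subseteq A^c$ and $\lambda=\rho(N'_D)$. There is a vector $z\ge0$ with support $A\cup D$ such that $(Nz)_A=z_A$ and $(Nz)_D=\lambda z_D$. In particular, the link of $A$ in $K(N)$ is $K(N')$.
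\end{lema}

\begin{proof}
The matrix $N'_D$ is positive. Let $z_D$ be its positive eigenvector, and put $z_A=(I-N_A)^{-1}N_{A,D}z_D>0$. The two equations follow by substitution. By (P2), $\rho(N_{A\cup D})<1$ if and only if $\lambda<1$.
\end{proof}

\begin{theo}\label{thm:polytope}
Let $N$ be positive and generic, with $\rho(N)>1$. Then $\Bier(K(N))$ is the boundary of the polytope polar to
\begin{equation}\label{eq:P}
P_N=\{z\in\R^n\mid z\ge0,\ Nz\ge z,\ z_1+\dots+z_n=1\}.
\end{equation}
\end{theo}

\begin{proof}
For $z\in P_N$ let $A(z)=\{i\mid (Nz)_i=z_i\}$ and $B(z)=\{i\mid z_i=0\}$. The pairs $(A(z),B(z))$ correspond to the non-empty faces of $P_N$, with inclusions reversed. It therefore suffices to show that these pairs are exactly the faces of $\Bier(K(N))$.

Let $z\in P_N$, $A=A(z)$ and $S=B(z)^c$. Since $Nz>0$, we have $A\subseteq S$. Moreover $N_Sz_S\ge z_S$ and $N_Az_A\le z_A$. By (P2) and genericity, $S\notin K(N)$ and $A\in K(N)$.

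Conversely, suppose that $A\subseteq S$, $A\in K(N)$ and $S\notin K(N)$. Take the vector $z$ of Lemma~\ref{lem:schur} for $D=S\setminus A$, scaled to have sum $1$. If $\lambda\le1$, then (P2) gives $\rho(N_S)\le1$, which is impossible. So $\lambda>1$. Outside $S$ we have $(Nz)_i>0=z_i$. Hence $z\in P_N$, $A(z)=A$ and $B(z)=S^c$.
\end{proof}

\begin{rem}{\rm
Let $\sum l_i=1$ and $N_{ij}=2l_j$. Normalize the cone over $P_N$ by $\sum l_iz_i=1/2$ and put $f_i=l_i(2z_i-1)$. We obtain $\{f\mid |f_i|\le l_i,\ \sum f_i=0\}$, the polytope of $1$-Lipschitz functions, modulo constants, on the cycle with edge lengths $l_i$. Its polar is the Kantorovich-Rubinstein polytope, and we recover the main theorem of \cite{jtz}.}
\end{rem}

\begin{prop}\label{prop:classes}
The following complexes are spectral.
\begin{enumerate}
\item[{\rm(a)}] Joins, restrictions, links and inflations of spectral complexes.
\item[{\rm(b)}] The complex of vertex sets inducing acyclic subgraphs of a digraph. In particular, every complex whose minimal non-faces have at most two elements.
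\item[{\rm(c)}] The complex consisting of all sets of size less than $k$ and all $k$-sets $A$ with $g(A):=\sum_{i,j\in A}g_{ij}<0$. Here $(g_{ij})$ is any real matrix with $g(A)\ne0$ for all $k$-sets. In particular, every graph.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For joins use block diagonal matrices, for restrictions use principal submatrices, and for links use Lemma~\ref{lem:schur}. For an inflation, put $1$ between two distinct copies of the same vertex and copy all other entries from $N$.

(b) Use the adjacency matrix. Its principal submatrix is nilpotent on an acyclic set and has $\rho\ge1$ on any other set. For the special case, represent the minimal non-faces by loops and by pairs of opposite arcs.

(c) For $N=J/k+\epsilon g$, first order perturbation of a simple eigenvalue gives $\rho(N_A)=|A|/k+\epsilon g(A)/|A|+O(\epsilon^2)$. Take $\epsilon>0$ small. Graphs are the case $k=2$, $g_{ii}=0$, $g_{ij}=\pm1$.
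\end{proof}

Theorem~\ref{thm:polytope} and Proposition~\ref{prop:classes} prove (1)$\Rightarrow$(2) in Theorem~\ref{thm:main}, as well as the first assertion of Theorem~\ref{thm:complexity}.

\medskip
We shall also need to read $K(N)$ from cycles. A \emph{cycle} is a simple directed cycle of length at least two. The \emph{weight} $w(\gamma)$ of a closed walk $\gamma$ is the product of the entries of $N$ along it. We write $\sigma(u,v)=N_{uv}N_{vu}$, and $c(F)$ for the total weight of all cycles in a set $F$.

Suppose that all singletons are faces. We may then assume that $N$ has zero diagonal and positive entries elsewhere. Indeed, start with a positive matrix, divide row $i$ by $1-N_{ii}$ and erase the diagonal. This does not change the condition in (P1). For any non-negative matrix with zero diagonal, the following hold.
\begin{enumerate}
\item[(C1)] If $x\in A\in K(N)$, the cycles in $A$ through $x$ have total weight less than $1$.
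\item[(C2)] If $|F|\le3$, then $F\in K(N)$ if and only if $c(F)<1$.
\item[(C3)] The non-leading coefficients of the characteristic polynomial of $N_A$ are polynomials, without constant term, in the weights of the cycles in $A$.
\end{enumerate}
For (C1), let $f$ be the total weight of the walks in $A$ that start at $x$ and end at their first return to $x$. Then $\sum_k f^k$ is a diagonal entry of $(I-N_A)^{-1}$, so $f<1$. Statements (C2) and (C3) follow by expanding the determinant.

\section{Bier spheres of inflated complexes}\label{sec:inflation}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to prove (3)$\Rightarrow$(1). Let $L=K[r]$ and $V=[n]\times[r]$, where $r\ge n^2\ge n+2$. We call the sets $\{i\}\times[r]$ \emph{classes}. Every face of $L$ has at most $n<|V|/2$ elements.

Realize $\Bier(L)$ by a polytope in an affine hyperplane of $\R^V$ that misses the origin. Let $x_v$ and $y_v$ be the vertices corresponding to $v$ and $\bar v$. For each face $(A,B)$ there is a linear form that vanishes at the $x_a$ $(a\in A)$ and the $y_b$ $(b\in B)$, and is positive at all other vertices.

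\medskip
The vectors $y_v$ are linearly independent. Indeed, a non-trivial dependence has both positive and negative coefficients. After a change of sign, the set $B$ of indices with positive coefficients has at most $|V|/2$ elements. Then $(\emptyset,B)$ is a face, and its linear form takes a negative value on the dependence, a contradiction.

So we may assume that the $y_v$ form the standard basis. Let $C$ be the matrix with rows $x_v$. The supporting forms now give the following statement.
\begin{itemize}
\item[$(*)$] If $A\subseteq S$, $A\in L$ and $S\notin L$, there is $z\ge0$ with support $S$ such that $Cz$ is zero on $A$ and positive outside $A$.
\end{itemize}

Apply $(*)$ to $A=\{j\}$ and $S=\{j,j'\}$, where $j\neq j'$ belong to the same class. We obtain $z_j,z_{j'}>0$ with
\begin{equation}\label{eq:twins}
C_{jj}z_j+C_{jj'}z_{j'}=0,\qquad C_{ij}z_j+C_{ij'}z_{j'}>0\quad(i\ne j).
\end{equation}
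The inequalities show that \emph{each row of $C$ has at most one non-positive off-diagonal entry in each class}. In particular, for any $j$ we can choose $j'$ in its class with $C_{jj'}>0$, and then the equation in (\ref{eq:twins}) gives $C_{jj}<0$. After multiplying the rows by positive numbers we have $C=N-I$, where $N$ has zero diagonal.

\medskip
Choose one element of each class, uniformly and independently, and call the resulting set $T$. Each off-diagonal entry of $N_T$ is non-positive with probability at most $1/r$. Since $n(n-1)<r$, we can fix $T$ so that $N_T\geq 0$. The restriction of $L$ to $T$ is a copy of $K$, and we claim that it equals $K(N_T)$.

Let $\emptyset\ne A\subseteq T$. If $A\notin L$, then $(*)$ applied to $\emptyset\subseteq A$ gives $N_Az_A>z_A$, so $\rho(N_A)\ge1$.

If $A\in L$, pick $a\in A$. Its class contains at least $n+1$ other elements, so one of them, say $j$, satisfies $N_{ij}>0$ for all $i\in A$. Now $A\cup\{j\}\notin L$, and $(*)$ gives
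\[
z_A=N_Az_A+N_{A,j}z_j>N_Az_A .
\]
Hence $\rho(N_A)<1$ by (P1). \hfill$\square$

\subsection{A polytopal Bier sphere which is not spectral}

Replace an element $x$ of the ground set of $K$ by two elements $x_1,x_2$. Define $K^\wedge$ by regarding $x$ as present when both $x_1$ and $x_2$ are present. Define $K^\vee$ by regarding $x$ as present when at least one of them is. Then $(K^\vee)^\circ=(K^\circ)^\wedge$.

\begin{lema}\label{lem:subst}
Suppose that $\Bier(K)$ is polytopal and that $x,\bar x$ are among its vertices. Then $\Bier(K^\wedge)$ and $\Bier(K^\vee)$ are polytopal.
\end{lema}

\begin{proof}
Since $\Bier(K)\cong\Bier(K^\circ)$, it suffices to treat $K^\wedge$. Form the simplicial wedge $\Bier(K)^\wedge$ at $x$ and rename $\bar x$ as $\bar x_1$. Then stellarly subdivide the edge $x_1\bar x_1$ by a new vertex $\bar x_2$. Wedges and stellar subdivisions preserve polytopality \cite{pb,ewald}.

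The result is $\Bier(K^\wedge)$. Indeed, in both complexes a set is a face exactly when it satisfies two conditions. First, it contains neither $\{x_1,\bar x_1\}$ nor $\{x_2,\bar x_2\}$. Second, it becomes a face of $\Bier(K)$ when we replace the pair $x_1x_2$ by $x$, forget a single $x_i$, and replace each $\bar x_i$ by $\bar x$.
\end{proof}

\begin{prop}\label{prop:example}
There is a complex $K$ such that $\Bier(K)$ is polytopal but neither $K$ nor $K^\circ$ is spectral.
\end{prop}

\begin{proof}
Let $Q$ be the complex on $\{-q,\dots,q\}$ consisting of all sets of size at most $3$ and all $4$-sets with non-zero sum. Both $Q$ and $Q^\circ$ are covered by Proposition~\ref{prop:classes}(c). For $Q$ take $k=4$ and $g_{ab}=\frac1{32}-ab$. For $Q^\circ$ take $k=2q-3$ and $g_{ab}=ab-\frac1{2k^2}$. So $\Bier(Q*Q^\circ)$ is polytopal.

Let $R$ be obtained from $Q$ by taking $m$ copies of each vertex, a set being a face if its projection is a face of $Q$. Put $K=R*R^\circ$. Then $K$ arises from $Q*Q^\circ$ by repeated operations $\vee$ in the first factor and $\wedge$ in the second. By Lemma~\ref{lem:subst}, $\Bier(K)$ is polytopal. The complex $R$ is a restriction of $K$. It is also the link in $K^\circ$ of the ground set of the first factor. It therefore suffices to show that $R$ is not spectral for suitable $q$ and $m$.

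By (C3) there is a constant $\eta>0$ such that every non-negative $4\times4$ matrix with zero diagonal and $\rho\ge1$ has a cycle of weight at least $\eta$. The number of $4$-sets with sum zero has order $q^3$. Fix $q$ so that it exceeds $\binom{2q+1}2$.

Suppose that $R=K(N)$, and choose a random copy of each vertex of $Q$. By (C1), any given cycle in a face of $Q$ has expected weight less than $1/m$. So if $m$ is large enough in terms of $q$, there is a choice for which all cycles in faces of $Q$ have weight less than $\eta$. Every $4$-set with sum zero then carries a $4$-cycle of weight at least $\eta$.

By the choice of $q$, the cycles of two different such sets share a diagonal. Write them as $(a,b,c,d)$ and $(a,b',c,d')$. Since $b+d=b'+d'$, the pairs $\{b,d\}$ and $\{b',d'\}$ are disjoint. Hence the cycles $(a,b,c,d')$ and $(a,b',c,d)$ lie in faces of $Q$. But the product of their weights is at least $\eta^2$, a contradiction.
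\end{proof}

\section{The Steinitz problem for Bier spheres}\label{sec:complexity}

By Theorem~\ref{thm:main}, the main task is to show that spectral complexes are hard to recognize. We first encode polynomial inequalities by matrices with prescribed zero entries. We then show how to dispense with the prescription.

\subsection{Weighted digraphs}

A \emph{scheme} consists of a graph $G$, a set $D$ of arcs along its edges, and a set of triangles of $G$ called \emph{heavy}. An edge may carry no arc, one arc, or two opposite arcs, and in the last case it is called \emph{double}. We require that every $4$-clique contains a heavy triangle, and that no triangle has three double edges.

The \emph{faces} of the scheme are the non-empty cliques containing no heavy triangle. Each face $F$ has at most three vertices, and we can fix a vertex $x_F\in F$ lying on all cycles of $D$ in $F$. Given positive weights on $D$, let $c_D(F)$ be the total weight of the cycles of $D$ in $F$. The weights are a \emph{solution} if $c_D(F)<1$ for all faces $F$ and $c_D(t)>1$ for all heavy triangles $t$.

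\medskip
Let $\alpha=(a_i)$ and $\beta=(b_i)$, $i\in\mathbb Z_k$, be vertex-disjoint closed walks of length $k\ge4$, at least one of which is a cycle. The \emph{band} from $\alpha$ to $\beta$ consists of the arcs $a_{i+1}\to b_i$ and $b_i\to a_i$, called \emph{rungs}. It contains the triangles
\[
a_i\to a_{i+1}\to b_i\to a_i\quad(\text{light}),\qquad
b_{i-1}\to b_i\to a_i\to b_{i-1}\quad(\text{heavy}).
\]
Each rung lies in one light and one heavy triangle, and the rungs link the $2k$ triangles into a single cyclic chain. Hence
\begin{equation}\label{eq:band}
w(\alpha)\prod_{t\ {\rm heavy}}w(t)=w(\beta)\prod_{t\ {\rm light}}w(t).
\end{equation}
Moreover, given positive weights on $\alpha$ and $\beta$, we can weight the rungs so that the triangles receive any positive values satisfying (\ref{eq:band}).

A \emph{tube} between two arbitrary closed walks of length $k\geq4$ consists of three new directed $k$-cycles and the four bands joining these five walks in succession.

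\begin{lema}\label{lem:cliques}
A clique containing a new vertex of a tube lies in a light triangle, in a heavy triangle, or in a $4$-clique $\{u,v,y,y'\}$. In the last case $u,v,u$ are consecutive in an end walk and $y\to y'$ is an arc of the adjacent new cycle. Such a $4$-clique contains a heavy triangle, and its four rungs form a cycle. Any other cycle in it is a light triangle, a heavy triangle, or $u\to v\to u$.
\end{lema}

\begin{proof}
A new vertex has two neighbours in its own cycle and two consecutive neighbours in each adjacent walk. So the clique lies in one band. Two consecutive new vertices have a second common neighbour in an adjacent walk only where that walk has the form $u,v,u$. In the resulting $4$-clique the rungs are $v\to y\to u\to y'\to v$. The remaining arcs are $y\to y'$ and those on the edge $uv$. The assertions can be read off from this list.
\end{proof}

\begin{prop}\label{prop:scheme}
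It is $\exists\R$-hard to decide whether a scheme has a solution.
\end{prop}

\begin{proof}
It is $\exists\R$-hard to decide whether there are points in the plane with prescribed non-zero orientations of all triples \cite{mnev,shor}; see also \cite{M2}. We may look for the points in the positive quadrant. Each condition then says that one sum of three products of coordinates exceeds another. Introduce variables that bound the intermediate results from below on the larger side and from above on the smaller side. This gives an equivalent system in positive variables, consisting of strict inequalities between monomials of degree at most two and of constraints $a+b<c$ or $a+b>c$.

\medskip\noindent
\emph{Variables.} Take a vertex $o$ and a double edge $ov_a$ for each variable $a$. Add two directed triangles $T_+$ and $T_-$ that meet each other and the double edges only in $o$. Declare $T_+$ heavy.

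For an arc $e$ put $\hat w(e)=w(e)/(1-\sigma)$, where $\sigma$ is the weight of the $2$-cycle on its edge, or $0$ if the edge is not double. Edges are faces, so we only consider weights with $\sigma<1$. The value of the variable $a$ is defined to be
\[
\hat w(o\to v_a\to o)=\frac{\sigma}{(1-\sigma)^2}=\tau(1+\tau),\qquad\text{where }\tau=\frac\sigma{1-\sigma}.
\]
It can be any positive number.

\medskip\noindent
\emph{Monomial inequalities.} A light or heavy triangle $t$ of a tube will have at most one double edge. So $c_D(t)-1$ has the same sign as $\hat w(t)-1$. The relation (\ref{eq:band}) also holds for $\hat w$. By Lemma~\ref{lem:cliques}, the new arcs of a tube from $\alpha$ to $\beta$ can therefore be weighted so as to satisfy all its conditions if and only if $\hat w(\alpha)<\hat w(\beta)$.

Regard a monomial $M$ as a closed walk based at $o$. To express $M<M'$, add a tube from $M^3T_+^s$ to $M'^3T_-^t$, where $s,t\ge2$ are chosen to make the lengths equal. As $\hat w(T_+)>1>\hat w(T_-)$, the tube forces $M<M'$. Conversely, if $M<M'$, the tube can be weighted once the weights of $T_\pm$ are close enough to $1$.

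\medskip\noindent
\emph{Sums.} To express $a+b<c$, take two new variables $f=\tau(1+\tau)$ and $f'=\tau'(1+\tau')$. Join $v_f$ and $v_{f'}$ by an edge without arcs, declare $ov_fv_{f'}$ heavy, and impose
\begin{equation}\label{eq:sum}
fa^2<bc,\qquad f'b^2<ac.
\end{equation}
The heavy triangle says that $\sigma+\sigma'>1$, or equivalently $\tau\tau'>1$. If $c\le a+b$, then (\ref{eq:sum}) gives $\tau<b/a$ and $\tau'<a/b$, a contradiction. If $c>a+b$, we can take $\tau$ and $\tau'$ slightly larger than $b/a$ and $a/b$.

To express $a+b>c$, reverse the inequalities (\ref{eq:sum}) and let the triangle be a face. The same argument applies.

\medskip
By Lemma~\ref{lem:cliques} we have constructed a scheme, and it has a solution exactly when the system does.
\end{proof}

\subsection{From schemes to simplicial complexes}

\begin{prop}\label{prop:reduction}
There is an absolute constant $d$ with the following property. From a scheme one can construct in polynomial time a complex $K$ of dimension at most $d$, all of whose minimal non-faces have two or three elements, such that $K$ is spectral if and only if the scheme has a solution.
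\end{prop}

We call the vertices of $G$ \emph{core} vertices. A cycle of length $2$ or $3$ along edges of $G$ is \emph{false} if it is not a cycle of $D$. By adding an isolated edge without arcs, we may assume that false cycles exist. The purpose of the construction is to make their weights negligible.

\medskip\noindent
\emph{Step 1.} For each false cycle $\gamma$ and each face $F$, add a vertex $p=p(\gamma,F)$. Join it to all vertices of $F$, and make the edge $x_Fp$ double. Add a tube of length $6$ from $\gamma$, traversed two or three times, to the cycle $x_F\to p\to x_F$, traversed three times. The missing arcs of $\gamma$ are not added.

\medskip\noindent
\emph{Step 2.} Add one new heavy triangle $z_6\to z_7\to z_8\to z_6$, the \emph{root}. Write each heavy triangle of Step~1 as $z_0\to z_1\to z_2\to z_0$, where $z_0\to z_1$ is not a rung. Join it to the root by a \emph{strip} $z_0,\dots,z_8$ with three new vertices $z_3,z_4,z_5$.

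The strip has edges $z_iz_j$ for $0<|i-j|\le3$, arcs $z_i\to z_{i+1}$ and $z_{i+2}\to z_i$, and heavy triangles $z_iz_{i+1}z_{i+2}$. The edges $z_iz_{i+1}$ with $1\le i\le6$ are called \emph{hinges}.

\medskip
Let $G'$ be the resulting graph and let $H\subseteq G'$ be the union of the strips. Core vertices are pairwise non-adjacent in $H$. A vertex outside the core and the root lies in at most six strips, so it has degree at most $36$ in $H$. Hence we can greedily find a colouring $\chi$ of the vertices of $G'$ with $40$ colours which is proper on $H$.

\medskip\noindent
\emph{Step 3.} Put $m=10^7$ and $q=12m^2h+1$, where $h$ is the number of strips. The vertices of $K$ are the triples $(v,\varphi,j)$, where $v$ is a vertex of $G'$ and $\varphi:[40]\to[q]$. Here $j=1$ if $v$ is a core vertex, and $j\in[m]$ otherwise. Vertices with the same $v$ and $\varphi$ are \emph{twins}.

Two distinct vertices are adjacent if they are twins or lie over adjacent vertices of $G'$. The edge between $(u,\varphi,i)$ and $(v,\psi,j)$ is \emph{broken} if $uv$ is a hinge and $\varphi(\chi(v))\ne\psi(\chi(u))$. A triangle is \emph{forbidden} if it lies over a heavy triangle and has no broken edge. The faces of $K$ are the cliques containing no forbidden triangle.

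\medskip
A clique of $G'$ with a non-core vertex lies in a set $F\cup\{p\}$, or in a band, or in four consecutive vertices of a strip. So every face of $K$ lies over at most four vertices, and $\dim K<4m$. The size of $K$ is polynomial. Proposition~\ref{prop:reduction} now follows from the next two lemmas.

\begin{lema}
If the scheme has a solution, then $K$ is spectral.
\end{lema}

\begin{proof}
Let $\epsilon>0$. We extend the solution to the arcs of $G'$. Give each cycle $x_F\to p\to x_F$ weight $\epsilon$. In each tube of Step~1, give the heavy triangles weight $2$ and the light triangles weight $\epsilon$. To achieve this, work backwards along the tube using (\ref{eq:band}), and put temporary positive weights on the missing arcs of $\gamma$ to give it the required weight. Discarding the temporary weights only changes the weights of some light triangles to $0$.

Give the root weight $2$. In a strip, each arc $z_{i+2}\to z_i$ with $1\le i\le5$ lies in just one heavy triangle. So we can give all heavy triangles of the strips weight $2$ as well.

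Define a matrix $N$ on the vertices of $K$ as follows. An ordered pair lying over an arc, whose edge is not broken, receives the weight of that arc. A pair of distinct non-adjacent vertices receives $1$. All other entries are $0$. Then every minimal non-face of $K$ has $\rho\ge1$.

Let $A\in K$. It lies over a clique $Q$ of $G'$, with a single function $\varphi$ over each vertex. Delete from $Q$ the arcs on those hinges that are broken in $A$. This destroys all heavy triangles in $Q$. We claim that every remaining cycle through a non-core vertex has weight at most $\epsilon$.
\begin{itemize}
\item In $F\cup\{p\}$, the only such cycle is $x_F\to p\to x_F$.
\item In four consecutive vertices of a strip, the only cycles are two heavy triangles and possibly a cycle $x_F\to p\to x_F$.
\item In a band, by Lemma~\ref{lem:cliques}, we only need to exclude the $4$-cycle of rungs. Its clique contains a heavy triangle, so one of the hinges in the clique is broken. This hinge is a rung.
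\end{itemize}

The matrix $N_A$ has the same non-zero eigenvalues as the weight matrix of $Q$ after the deletion, with each column multiplied by the number of elements of $A$ over the corresponding vertex. The core vertices of $Q$ form a face of the scheme or the empty set, because no edge of $G$ is a hinge. By (C3), as $\epsilon\to0$ the number $\rho(N_A)$ tends to the spectral radius of this core part. The latter is less than $1$ by (C2). Hence $K=K(N)$ for small $\epsilon$.
\end{proof}

\begin{lema}
If $K$ is spectral, then the scheme has a solution.
\end{lema}

\begin{proof}
Let $K=K(N)$, where $N$ has zero diagonal and positive entries elsewhere. Call a $3$-cycle \emph{strong} if its weight is at least $1/3$. We shall select one vertex of $K$ over each vertex of $G'$.

\medskip\noindent
\emph{Choice of the functions.} Let $\omega$ be a uniformly random symmetric $40\times40$ matrix with entries in $[q]$. Over each $v$ keep only the twins with $\varphi=\omega(\chi(v),\cdot)$. No edge between kept vertices is broken.

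Consider a hinge $z_iz_{i+1}$ of a strip. Call it \emph{bad} if there are kept vertices $u$ over $z_i$, $v$ over $z_{i+1}$, and $s,t$ over $z_{i-1},z_{i+2}$ in either order, such that
\begin{equation}\label{eq:bad}
\sigma(u,v)\le\tfrac1{10},\qquad u\to v\to s\to u\ \text{ and }\ v\to u\to t\to v\ \text{ are strong}.
\end{equation}
Fix all of $\omega$ except the entry $\omega(\chi(z_i),\chi(z_{i+1}))$ and its symmetric counterpart. The four vertices $z_{i-1},\dots,z_{i+2}$ have different colours. So the set of possible pairs $(s,t)$, which has at most $2m^2$ elements, does not depend on this entry.

Suppose that one pair $(s,t)$ satisfies (\ref{eq:bad}) for two values of the entry, with vertices $u,v$ and $u',v'$ respectively. The edges $u'v$ and $uv'$ are broken, so $\{s,t,u',v\}$ and $\{s,t,u,v'\}$ are faces of $K$. The product of the weights of the four strong cycles is at least $1/81$. On the other hand, it equals
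\[
\sigma(u,v)\,\sigma(u',v')\;w(v\to s\to u'\to t\to v)\;w(v'\to s\to u\to t\to v'),
\]
which is at most $1/100$ by (C1). This is a contradiction.

Thus a hinge is bad with probability at most $2m^2/q$. There are at most $6h$ hinges, so we can fix $\omega$ with no bad hinge.

\medskip\noindent
\emph{Choice of the twins.} We treat the core vertices first, then the root, and then the other vertices. When a non-core vertex $v$ is reached, at most $36$ of its neighbours in $H$ have been treated. Let $y$ be the vertex selected over one of them. Together with the $m$ twins over $v$ it forms a face. By (C1), fewer than $10$ of these twins $v'$ have $\sigma(y,v')>1/10$.

So at least $m-360$ twins $v'$ satisfy $\sigma(y,v')\le1/10$ for all such $y$, and we select one of them. If $v=p(\gamma,F)$, we select among them one that minimizes $\sigma(x_F,v')$. From now on we identify the vertices of $G'$ with the selected ones.

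Every edge of $H$ now has $\sigma\le1/10$. By (C2), the two $3$-cycles on a heavy triangle of a strip have total weight at least $7/10$, so one of them is strong. Replacing $N$ by its transpose if necessary, we may assume that the root is strong in its given direction. The transposition does not create bad hinges. Since no hinge is bad, strength in the given direction passes from each heavy triangle of a strip to the preceding one. Hence all heavy triangles of Step~1 are strong in their given directions.

\medskip\noindent
\emph{Removal of the false cycles.} Let $\gamma$ be a false cycle of maximal weight $E>0$. Let $F$ be a face of the scheme, and put $p=p(\gamma,F)$. The corresponding tube has $24$ heavy triangles, and its light triangles have weight less than $1$ by (C1). Four applications of (\ref{eq:band}) give
\[
E^{6/|\gamma|}\le3^{24}\sigma(x_F,p)^3 .
\]
As $|\gamma|\in\{2,3\}$ and $\sigma(x_F,p)<1$, it follows that $E\le3^{12}\sigma(x_F,p)$.

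Weight the arcs of $D$ by the entries of $N$. The set $F$, together with all twins of $p$, is a face of $K$. Apply (C1) at $x_F$. By the choice of $p$, and since $m-360\ge15\cdot3^{12}$,
\[
c_D(F)<1-(m-360)\,\sigma(x_F,p)\le1-15E .
\]
In particular $15E<1$. A heavy triangle $t$ of $G$ is a non-face of $K$ and contains five cycles in all. So (C2) gives $c_D(t)\ge1-5E$.

Now multiply all weights by $\lambda=(1-5E)^{-1}>1$. For a heavy triangle the new value of $c_D$ is at least $\lambda^2(1-5E)>1$. For a face it is less than $\lambda^3(1-15E)\le1$. We have obtained a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}}

The first assertion was proved in Section~\ref{sec:spectral}. The polytopality of a simplicial sphere given by its facets belongs to $\exists\R$. Indeed, one asks for points such that each listed facet is affinely independent and has all other points strictly on one side of its hyperplane.

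For hardness, start with a scheme. Let $K$ be the complex of Proposition~\ref{prop:reduction}, with $n$ vertices, and put $L=K[n^2]$. Then $\dim L\le d$, and the minimal non-faces of $L$ have at most three elements. A facet of $\Bier(L)$ is determined by a face of $L$ and one further element, so the facets can be listed in polynomial time.

By Theorem~\ref{thm:main}, $\Bier(L)$ is polytopal if and only if $K$ is spectral. This happens if and only if the scheme has a solution. Proposition~\ref{prop:scheme} completes the proof. \hfill$\square$

\begin{rem}{\rm
The bound three on the size of the minimal non-faces is optimal, by the first assertion of Theorem~\ref{thm:complexity}. No attempt was made to optimize the dimension $d$. By Proposition~\ref{prop:classes}(c), complexes of dimension at most $1$ always have polytopal Bier spheres. We have not determined whether $\exists\R$-hardness begins in dimension $2$, nor whether $n^2$ in Theorem~\ref{thm:main} can be replaced by a constant.}
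\end{rem}

\end{document}
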